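\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Rigidity in the Brendle--Hung Inequality]{A Short Proof of Rigidity in the Brendle--Hung Systolic Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Y.~Wang's rigidity theorem for the systolic inequality of Brendle and Hung. Stretching a metric along a weighted harmonic one-form $\omega$ raises the stabilized scalar curvature at the rate $|D\omega|^2$, fixes the weighted mean curvature of the boundary, and shortens no curve. In the case of equality every such form is therefore parallel, and the universal cover splits. The passage from the inequality to rigidity uses no minimal hypersurfaces, no foliations, and no induction.
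\end{abstract}

\maketitle

\section{Introduction}
The purpose of this article is to give a simple proof of the following theorem. The inequality is due to Brendle and Hung \cite[Theorem 1.4]{Brendle-Hung}, and the rigidity statement to Y.~Wang \cite[Theorem 1.1]{Wang}. For a Riemannian manifold $(M,g)$ with outward unit normal $\eta$ along $\p M$, and a smooth function $\varphi$ on $M$, we write
\[
S(g,\varphi)=R_M-2\Delta\varphi-|\nabla\varphi|^2,\qquad H(g,\varphi)=H_{\p M}+\langle\nabla\varphi,\eta\rangle .
\]
The first quantity is the weighted scalar curvature of Perelman \cite{Perelman}, also called the stabilized scalar curvature after Gromov \cite{Gromov}. The second is the weighted mean curvature of the boundary. Throughout, $S^1=\bR/\bZ$.

\begin{theorem}\label{thm:main}
Let $2\le n\le 7$, and let $(M^n,g)$ be compact, connected and oriented, with $\p M\ne\emptyset$. Let $\xi:\p M\to S^1$ and $\theta=(\theta_1,\ldots,\theta_{n-2}):M\to T^{n-2}$ be smooth maps for which $(\xi,\theta):\p M\to S^1\times T^{n-2}$ has nonzero degree. Put $\Xi=d\xi$, and let $\sigma(M,g)$ be the infimum of the lengths of smooth closed curves $\alpha$ in $\p M$ with $\int_\alpha\Xi\ne0$. If $\varphi\in C^\infty(M)$ satisfies $S(g,\varphi)\ge0$, then
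\begin{equation}\label{eqn:systolic}
\inf_{\p M}H(g,\varphi)\cdot\sigma(M,g)\le 2\pi .
\end{equation}
If equality holds, then $\varphi$ is constant and the universal cover of $M$ is isometric to the Euclidean product $B^2(r)\times\bR^{n-2}$, where $2\pi r=\sigma(M,g)$.

Conversely, suppose that $\varphi$ is constant and that the universal cover is $B^2(r)\times\bR^{n-2}$. Then equality holds provided no noncontractible loop in $M$ is shorter than $2\pi r$, and this can always be arranged by passing to a finite cover.
\end{theorem}

The converse is stated in \cite{Wang} without a proviso. In that form it fails for $n\ge3$; see Remark \ref{rmk:converse}.

Wang's proof of rigidity follows the approach of Bray--Brendle--Neves \cite{BBN}, Ambrozio \cite{Ambrozio}, and Zhu \cite{Zhu}. By induction on the dimension, a weighted area minimizer is shown to be infinitesimally rigid. A neighborhood of it is then foliated by free boundary hypersurfaces of constant weighted mean curvature. The inequality, applied to each leaf, shows that the leaves are again minimizers. This gives a local splitting, which is extended by a continuity argument. Chow \cite{Chow} has recently used spinors to prove a related inequality and rigidity theorem in all dimensions. It concerns the stable systole, and assumes that $M$ is spin and $b_1(\p M)=n-1$.

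We replace the whole foliation argument by one explicit deformation. Call a one-form $\omega$ \emph{$\varphi$-harmonic} if
\[
d\omega=0,\qquad \dv(e^{\varphi}\omega^\sharp)=0,\qquad \omega(\eta)=0\ \text{ on }\p M .
\]

\begin{proposition}\label{prop:improve}
Let $(M,g)$ be a compact connected Riemannian manifold of any dimension, with possibly empty boundary, and let $\varphi\in C^\infty(M)$. If some $\varphi$-harmonic one-form is not parallel, then there are a metric $\tilde g\ge g$ and a smooth function $\tilde\varphi$ such that
\[
S(\tilde g,\tilde\varphi)>S(g,\varphi)\ \text{ on }M,\qquad H(\tilde g,\tilde\varphi)>H(g,\varphi)\ \text{ on }\p M .
\]
\end{proposition}

No such improvement is possible when equality holds in \eqref{eqn:systolic}. Hence the $\varphi$-harmonic representatives of $d\theta_1,\ldots,d\theta_{n-2}$ are parallel. They split off the factor $\bR^{n-2}$ globally and in one step, and the Gauss--Bonnet theorem identifies the other factor. Beyond \eqref{eqn:systolic}, the only analytic tool in this argument is the linear Neumann problem.

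Several ideas behind Proposition \ref{prop:improve} come from earlier work. Deducing rigidity from an inequality by perturbing the metric goes back to Bourguignon; see \cite[4.49]{Besse}. Recently J.~Wang and Xie \cite{Wang-Xie} used this method for a $2$-systolic inequality on polyhedral manifolds: they vary the metric to obtain nonnegative Ricci curvature and totally geodesic faces, and then apply the Bochner formula. Stern \cite{Stern} and Bray--Stern \cite{Bray-Stern} used harmonic one-forms to prove scalar curvature rigidity in dimension three. Varying the metric with the weighted measure held fixed is Perelman's device \cite{Perelman}. Finally, our deformed metric is locally the metric of a graph, and formula \eqref{eqn:stretch-S} below is an infinitesimal version of the Schoen--Yau identity for graphs \cite{SY-graph}. For recent uses of that identity see G.~Wang--Zhang \cite{Wang-Zhang} and, with a fixed weighted measure, Z.~Wang--Zhu \cite{Wang-Zhu}. Our contribution is to observe that this one variation suffices for Theorem \ref{thm:main}. It has a pointwise sign in the interior and leaves the boundary term unchanged. Thus we need not differentiate an eigenvalue, bound the Ricci curvature, or show that the boundary is convex.

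In Section \ref{sec:inequality} we prove \eqref{eqn:systolic}, so that the article is self-contained. In Section \ref{sec:equality} we prove Proposition \ref{prop:improve} and then the remaining assertions of Theorem \ref{thm:main}.

\section{The Free Boundary Systolic Inequality}\label{sec:inequality}
The argument in this section is that of Brendle and Hung \cite{Brendle-Hung}, which rests on the dimension descent of Schoen and Yau \cite{SY-descent}. We arrange it as an induction, so that only one hypersurface appears. Put $\Theta_i=d\theta_i$. The degree hypothesis reads
\begin{equation}\label{eqn:degree}
\int_{\p M}\Xi\wedge\Theta_1\wedge\cdots\wedge\Theta_{n-2}\ne0 .
\end{equation}
In particular $\Xi$ is not exact, so $\sigma(M,g)<\infty$. We may therefore assume that $\inf_{\p M}H(g,\varphi)>0$.

If $n=2$, the Gauss--Bonnet and divergence theorems give
\begin{equation}\label{eqn:GB}
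4\pi\ge4\pi\chi(M)=\int_M\bigl(S(g,\varphi)+|\nabla\varphi|^2\bigr)+2\int_{\p M}H(g,\varphi).
\end{equation}
The form $\Xi$ has nonzero integral over some boundary circle, so $|\p M|\ge\sigma(M,g)$, and \eqref{eqn:systolic} follows.

For $n\ge3$ we use the classical existence and regularity theorem for area minimizers with free boundary.

\begin{theorem}[see Federer \cite{Federer} and Gr\"uter \cite{Gruter}]\label{thm:GMT}
Let $M^n$, $3\le n\le7$, be a compact oriented Riemannian manifold with strictly mean convex boundary. Every nonzero class in $H_{n-1}(M,\p M;\bZ)$ has an area-minimizing representative. It is a finite sum, with positive integer multiplicities, of disjoint compact, connected, oriented, smoothly embedded hypersurfaces $\Sigma$ with $\p\Sigma=\Sigma\cap\p M$. Each of them meets $\p M$ orthogonally and is a stable free boundary minimal hypersurface.
\end{theorem}

\begin{proposition}\label{prop:descent}
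In the setting of Theorem \ref{thm:main}, suppose that $n\ge3$ and $H(g,\varphi)>0$. Then there are a compact, connected, oriented hypersurface $\Sigma$ with $\p\Sigma\subset\p M$ and a function $\psi\in C^\infty(\Sigma)$ such that
\begin{equation}\label{eqn:degree-slice}
\int_{\p\Sigma}\Xi\wedge\Theta_2\wedge\cdots\wedge\Theta_{n-2}\ne0,
\end{equation}
$S(g_\Sigma,\psi)\ge S(g,\varphi)$ on $\Sigma$, and $H(g_\Sigma,\psi)=H(g,\varphi)$ on $\p\Sigma$.
\end{proposition}

\begin{proof}
The integral in \eqref{eqn:degree-slice} defines a homomorphism on $H_{n-1}(M,\p M;\bZ)$. On a generic level set of $\theta_1$ it equals the degree of $(\xi,\theta)$ up to sign. We apply Theorem \ref{thm:GMT} to the class of this level set, using the metric $e^{2\varphi/(n-1)}g$. In this metric $\p M$ is strictly mean convex, and the area of a hypersurface is $\int e^\varphi$. Some component $\Sigma$ of the minimizer satisfies \eqref{eqn:degree-slice}.

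Let $\nu$, $h_\Sigma$ and $H_\Sigma$ be the unit normal, second fundamental form and mean curvature of $\Sigma$ with respect to $g$, and put
\[
q=\ric(\nu,\nu)+|h_\Sigma|^2-(D^2\varphi)(\nu,\nu).
\]
The first and second variation formulas for weighted area (see \cite{Castro-Rosales}) give $H_\Sigma=-\langle\nabla\varphi,\nu\rangle$ and
\[
\int_\Sigma\bigl(|\nabla^\Sigma\zeta|^2-q\zeta^2\bigr)e^\varphi-\int_{\p\Sigma}h_{\p M}(\nu,\nu)\,\zeta^2e^\varphi\ge0\qquad\text{for all }\zeta\in C^\infty(\Sigma).
\]
This quadratic form has a positive first eigenfunction $e^v$, with eigenvalue $\lambda\ge0$. In terms of $v$, the equation and boundary condition are
\[
-\Delta_\Sigma v-|\nabla^\Sigma v|^2-\langle\nabla^\Sigma\varphi,\nabla^\Sigma v\rangle=q+\lambda,\qquad \langle\nabla^\Sigma v,\eta\rangle=h_{\p M}(\nu,\nu).
\]
Set $\psi=\varphi|_\Sigma+v$. Since $\Sigma$ meets $\p M$ orthogonally, we have $H_{\p\Sigma}=H_{\p M}-h_{\p M}(\nu,\nu)$. Hence $H(g_\Sigma,\psi)=H(g,\varphi)$.

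The Gauss equation and the relation $H_\Sigma=-\langle\nabla\varphi,\nu\rangle$ give
\begin{align*}
R_\Sigma&=R_M-2\ric(\nu,\nu)+H_\Sigma^2-|h_\Sigma|^2,\\
\Delta_\Sigma\varphi&=\Delta\varphi-(D^2\varphi)(\nu,\nu)+H_\Sigma^2,\\
|\nabla^\Sigma\varphi|^2&=|\nabla\varphi|^2-H_\Sigma^2 .
\end{align*}
Thus $S(g_\Sigma,\varphi|_\Sigma)=S(g,\varphi)-2q+|h_\Sigma|^2$, and
\begin{align*}
S(g_\Sigma,\psi)&=S(g_\Sigma,\varphi|_\Sigma)-2\Delta_\Sigma v-2\langle\nabla^\Sigma\varphi,\nabla^\Sigma v\rangle-|\nabla^\Sigma v|^2\\
&=S(g,\varphi)+|h_\Sigma|^2+|\nabla^\Sigma v|^2+2\lambda\ \ge\ S(g,\varphi).\qedhere
\end{align*}
\end{proof}

The data $(\Sigma,g_\Sigma,\psi)$ and $(\xi,\theta_2,\ldots,\theta_{n-2})$ satisfy the hypotheses of Theorem \ref{thm:main} in dimension $n-1$. Since $\p\Sigma\subset\p M$, neither factor on the left of \eqref{eqn:systolic} decreases when we pass from $M$ to $\Sigma$. So \eqref{eqn:systolic} follows by induction on $n$.

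\section{The Equality Case of Theorem \ref{thm:main}}\label{sec:equality}
We write $\dv_\varphi Y=\dv Y+Y(\varphi)$ and $\Delta_\varphi u=\dv_\varphi\nabla u$. The operator $\dv_\varphi$ is the divergence of vector fields with respect to the measure $e^\varphi d\vol_g$, and it depends only on that measure. Recall that on a compact connected manifold, for smooth $F$ and $G$, the Neumann problem
\begin{equation}\label{eqn:Neumann}
\Delta_\varphi u=F\ \text{ on }M,\qquad \langle\nabla u,\eta\rangle=G\ \text{ on }\p M
\end{equation}
has a smooth solution if and only if $\int_MFe^\varphi=\int_{\p M}Ge^\varphi$.

The following computation is the key step.

\begin{lemma}\label{lem:stretch}
Let $\omega$ be a $\varphi$-harmonic one-form. For $t\ge0$, put
\[
g_t=g+t\,\omega\otimes\omega,\qquad \varphi_t=\varphi-\tfrac12\log\bigl(1+t|\omega|_g^2\bigr).
\]
Then $\eta$ is the outward unit normal for every $g_t$, and
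\begin{align}
H(g_t,\varphi_t)&=H(g,\varphi),\label{eqn:stretch-H}\\
\frac{d}{dt}\Big|_{t=0}S(g_t,\varphi_t)&=|D\omega|^2.\label{eqn:stretch-S}
\end{align}
\end{lemma}

\begin{proof}
We have $e^{\varphi_t}d\vol_{g_t}=e^\varphi d\vol_g$, so the weighted divergence of $(g_t,\varphi_t)$ is $\dv_\varphi$ for every $t$.

Since $\omega(\eta)=0$, we have $g_t(\eta,\cdot)=g(\eta,\cdot)$, so $\eta$ remains the unit normal. If $Y$ is a $g$-unit vector field near $\p M$ extending $\eta$, then $H(g,\varphi)=\dv_\varphi Y$ on $\p M$. In the same way $H(g_t,\varphi_t)=\dv_\varphi Y_t$, where $Y_t=(1+t\,\omega(Y)^2)^{-1/2}\,Y$. The function $\omega(Y)^2$ and its differential vanish on $\p M$, and \eqref{eqn:stretch-H} follows.

To prove \eqref{eqn:stretch-S}, put
\[
X=\omega^\sharp,\qquad w=|X|^2,\qquad a=X(\varphi)=-\dv X,
\]
and let a prime denote the derivative at $t=0$. Then $(g^{-1})'=-X\otimes X$ and $\varphi'=-\frac12w$, so $(\nabla\varphi)'=-aX-\frac12\nabla w$. Since $\omega$ is closed, $D_XX=\frac12\nabla w$, and so $\dv(X\otimes X)=-aX+\frac12\nabla w$. We now use $\dv_\varphi X=0$ and the standard formula $R'=\dv\dv g'-\Delta\tr g'-\langle\ric,g'\rangle$ (see \cite[1.174]{Besse}) to find
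\begin{align*}
R'&=a^2-X(a)-\tfrac12\Delta w-\ric(X,X),\\
(\Delta_\varphi\varphi)'=\dv_\varphi\bigl((\nabla\varphi)'\bigr)&=-X(a)-\tfrac12\Delta w-\tfrac12\langle\nabla\varphi,\nabla w\rangle,\\
(|\nabla\varphi|^2)'&=-a^2-\langle\nabla\varphi,\nabla w\rangle .
\end{align*}
As $S=R-2\Delta_\varphi\varphi+|\nabla\varphi|^2$, we obtain
\[
S'=\tfrac12\Delta|X|^2-X(\dv X)-\ric(X,X).
\]
By the Bochner formula for the closed form $\omega$, this equals $|D\omega|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:improve}]
Let $\omega$ be $\varphi$-harmonic and not parallel. We spread the gain in \eqref{eqn:stretch-S} evenly over $M$ and $\p M$. Define $c>0$ by
\[
\int_M|D\omega|^2e^\varphi=c\left(\int_Me^\varphi+2\int_{\p M}e^\varphi\right).
\]
By \eqref{eqn:Neumann}, there is a function $f$ with $2\Delta_\varphi f=|D\omega|^2-c$ on $M$ and $\langle\nabla f,\eta\rangle=c$ on $\p M$. Adding $tf$ to the weight changes $S$ by $-2t\Delta_\varphi f+O(t^2)$. Lemma \ref{lem:stretch} therefore gives
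\begin{align*}
S(g_t,\varphi_t+tf)&=S(g,\varphi)+ct+O(t^2),\\
H(g_t,\varphi_t+tf)&=H(g,\varphi)+ct,
\end{align*}
where the error is uniform on $M$. Take $(\tilde g,\tilde\varphi)=(g_t,\varphi_t+tf)$ with $t>0$ small.
\end{proof}

\begin{proof}[Proof of the rigidity statement in Theorem \ref{thm:main}]
Suppose that equality holds in \eqref{eqn:systolic}. Then $\sigma(M,g)=2\pi r$ and $\inf_{\p M}H(g,\varphi)=1/r$ for some $r>0$.

\smallskip
\emph{Step 1: Parallel forms.} By the divergence theorem, \eqref{eqn:Neumann} has a solution $u_i$ for $F=-\dv_\varphi\Theta_i^\sharp$ and $G=-\Theta_i(\eta)$. Replacing $\theta_i$ by the homotopic map $\theta_i+u_i$, we may assume that each $\Theta_i$ is $\varphi$-harmonic. Suppose that some $\Theta_i$ is not parallel. Then Proposition \ref{prop:improve} gives a pair $(\tilde g,\tilde\varphi)$ with
\[
S(\tilde g,\tilde\varphi)>0,\qquad \inf_{\p M}H(\tilde g,\tilde\varphi)>1/r,\qquad \sigma(M,\tilde g)\ge2\pi r,
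\]
contradicting \eqref{eqn:systolic}. So all the $\Theta_i$ are parallel. By \eqref{eqn:degree} they are linearly independent at one point, hence everywhere.

\smallskip
\emph{Step 2: The splitting.} Let $E_1,\ldots,E_{n-2}$ be the constant linear combinations of the fields $\Theta_i^\sharp$ that satisfy $\Theta_i(E_j)=\delta_{ij}$. They are parallel and tangent to $\p M$, and $E_j(\varphi)=-\dv E_j=0$. Their flows therefore define an action $s\mapsto\Phi_s$ of $\bR^{n-2}$ on $M$ by isometries, with
\[
\varphi\circ\Phi_s=\varphi,\qquad \theta\circ\Phi_s=\theta+s .
\]
In particular, $\theta$ and $\theta|_{\p M}$ are submersions. So $N=\theta^{-1}(0)$ is a compact oriented surface with $\p N=N\cap\p M$, and $\int_{\p N}\Xi$ is the degree of $(\xi,\theta)$ up to sign. Choose a component $\Sigma$ of $N$ with $\int_{\p\Sigma}\Xi\ne0$.

The map $(x,s)\mapsto(\Phi_s(x),s)$ identifies $N\times\bR^{n-2}$ with the covering space $\{(y,s):\theta(y)=s\bmod\bZ^{n-2}\}$ of $M$. Restricting to a component, we obtain a covering map
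\[
\Phi:\Sigma\times\bR^{n-2}\to M,\qquad \Phi(x,s)=\Phi_s(x).
\]
The $E_j$ are orthogonal to $\Sigma$ and have constant inner products, and each $\Phi_s$ is an isometry preserving them. Hence $\Phi^*g$ is the product of $g_\Sigma$ and a Euclidean metric. Moreover, $\varphi\circ\Phi$ is independent of $s$.

\smallskip
\emph{Step 3: The surface factor.} By Step 2,
\[
S(g_\Sigma,\varphi|_\Sigma)\ge0,\qquad H(g_\Sigma,\varphi|_\Sigma)\ge1/r,\qquad |\p\Sigma|\ge\sigma(M,g)=2\pi r .
\]
Formula \eqref{eqn:GB}, applied to $\Sigma$, shows that all three are equalities, that $\varphi|_\Sigma$ is constant, and that $\chi(\Sigma)=1$. So $\Sigma$ is a flat disk whose boundary has geodesic curvature $1/r$ and length $2\pi r$. Its developing map $\Sigma\to\bR^2$ is a local isometry which takes $\p\Sigma$ once around a circle of radius $r$. Counting preimages by the winding number shows that it is an isometry onto the enclosed disk. We conclude that $\varphi$ is constant and that $B^2(r)\times\bR^{n-2}$ is the universal cover of $M$.
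\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm:main}]
Here $H(g,\varphi)=1/r$. Assume that no noncontractible loop in $M$ is shorter than $2\pi r$. Then a closed curve $\alpha$ in $\p M$ of length less than $2\pi r$ lifts to a closed curve in $\p B^2(r)\times\bR^{n-2}$. The lift is too short to wind around the circle, so $\alpha$ is contractible in $\p M$ and $\int_\alpha\Xi=0$. Thus $\sigma(M,g)\ge2\pi r$, and equality holds in \eqref{eqn:systolic}.

In general, the deck group preserves the axis $\{0\}\times\bR^{n-2}$, which is the set of points farthest from the boundary, and it commutes with the orthogonal projection to the axis. Its action on the axis is free, properly discontinuous and cocompact. By Bieberbach's theorem, a subgroup of finite index acts there as a lattice of translations. Passing to a sublattice, we may assume that all nonzero translations have length at least $2\pi r$. The corresponding finite cover, with the pulled-back maps $\xi$ and $\theta$, has the required property.
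\end{proof}

\begin{remark}\label{rmk:converse}
Some proviso is needed in the converse. For $n\ge3$, take the flat product $M=B^2(1)\times(\bR/\bZ)^{n-2}$ with $\varphi=0$. Let $\theta$ be the projection to the torus, and let $\xi=\vartheta/2\pi+\theta_1$, where $\vartheta$ is the polar angle. Then $(\xi,\theta)$ has degree $\pm1$ and $H(g,\varphi)=1$. A $\theta_1$-circle in $\p M$ has length $1$, and $\Xi$ has integral $1$ over it. So $\sigma(M,g)\le1$, and \eqref{eqn:systolic} is strict.
\end{remark}

\begin{remark}
The restriction $n\le7$ enters this section only through \eqref{eqn:systolic}. Proposition \ref{prop:improve} also applies to closed manifolds. For example, suppose that a closed, connected, oriented manifold $M^n$ maps to $T^n$ with nonzero degree and carries no pair with $S>0$. If $S(g,\varphi)\ge0$, then the argument of Step 1 gives a parallel coframe of $\varphi$-harmonic forms, so $g$ is flat and $\varphi$ is constant. This derives the rigidity in \cite[Theorems 1.4 and 1.6]{Wang} from the corresponding inequalities, without foliations or the Ricci flow.
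\end{remark}

\end{document}
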